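\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ch}{\mathbb{X}}
\newcommand{\tG}{\widetilde{G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
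\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Spherical stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which smooth algebraic stacks with affine diagonal, reductive inertia groups and a dense open spherical orbit are quotients of spherical varieties by tori, and we prove that all of them are global quotient stacks. In the horospherical case we prove a conjecture of Javanpeykar, Langlois and Terpereau, which makes their structure theorem unconditional, and we show that the remaining hypothesis of that theorem is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Under mild hypotheses, a smooth algebraic stack containing a dense torus, whose action on itself extends, is a quotient of a toric variety. This is due to Iwanari \cite{Iwa09} and Fantechi--Mann--Nironi \cite{FMN10} for separated Deligne--Mumford stacks, and to Geraschenko--Satriano \cite{GS15} for stacks with affine diagonal and reductive inertia groups. Javanpeykar--Langlois--Terpereau \cite{JLT19} studied the same problem with a horospherical homogeneous space in place of the torus, and Monahan \cite{Mon23} has since described the resulting quotient stacks by stacky colored fans. The general structure theorem of \cite{JLT19} depends on a conjecture, and both papers point out obstacles to treating spherical homogeneous spaces.

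In this paper we prove that conjecture and solve the problem for all spherical homogeneous spaces. The answer involves an obstruction which does not appear in the toric case.

We begin with the definitions. Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic zero, and let $B$ be a Borel subgroup. Let $G/H$ be a spherical homogeneous space, with base point chosen so that $BH$ is open in $G$. Its \emph{weight lattice} $M$ is the group of characters of $B$ which are trivial on $B\cap H$. If $H$ contains a maximal unipotent subgroup, then $G/H$ is \emph{horospherical}, and the torus $\T=N_G(H)/H$ acts on it from the right. We fix a central isogeny $\tG\to G$ such that $[\tG,\tG]$ is simply connected, taking $\tG=G$ when possible.

An \emph{abstract spherical $G$-stack} is a normal integral $G$-stack $\X$ with a $G$-stable dense open substack $G/H$ as above. It is \emph{admissible} if its diagonal is affine and its inertia groups are reductive. It is a \emph{spherical $G$-stack} if it is $\tG$-isomorphic to $[X/K]$, with $K$ a torus and $X$ a spherical $\tG\times K$-variety. When $G/H$ is horospherical we say ``horospherical'' instead of ``spherical''. In that case $\X$ is \emph{toroidal} if $G/H\to G/N_G(H)$ extends to $\X$, and \emph{the action of $\T$ extends} if the action of $\tG$ on $\X$ extends to an action of $\tG\times\T$ which is the natural one on $G/H$. An open substack is \emph{big} if its complement has codimension at least two.

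The main result of \cite{JLT19} and the conjecture on which it rests are the following.

\begin{conjecture}[{\cite[Conjecture 1.3]{JLT19}}]\label{conj}
A smooth abstract horospherical $G$-stack with affine diagonal, diagonalizable inertia groups and trivial Picard group is a quasi-affine scheme as soon as one of its big open substacks is.
\end{conjecture}

\begin{theorem}[{\cite[Theorem 1.4]{JLT19}}]\label{thm:JLT}
If Conjecture \ref{conj} is true, then every smooth admissible abstract horospherical $G$-stack to which the action of $\T$ extends is a horospherical $G$-stack.
\end{theorem}

Call a stack \emph{locally diagonalizable} if it is covered by open substacks of the form $[\Spec A/K]$ with $K$ diagonalizable. Our first result settles the horospherical case.

\begin{theorem}\label{thm:horo}
For a smooth admissible abstract horospherical $G$-stack $\X$ with open orbit $G/H$, the following are equivalent.
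\begin{enumerate}
\item $\X$ is a horospherical $G$-stack.
\item The action of $\T$ extends to $\X$.
\item Some big open substack of $\X$ is locally diagonalizable.
\end{enumerate}
If $H$ is connected, these conditions always hold. If $H$ is disconnected, they fail for some toroidal Deligne--Mumford stack $\X$.
\end{theorem}

\begin{corollary}\label{cor:conj}
Conjecture \ref{conj} is true.
\end{corollary}

Here is a simple stack for which the three conditions fail.

\begin{example}\label{ex:N}
Let $N$ be the normalizer of the diagonal torus in $\mathrm{SL}_2$, and let $G=\Gm$ act on $\X=[\A^2/N]$ by scalars. The group $N$ acts freely away from the origin, and $(xy)^2$ identifies $\{xy\neq0\}/N$ with $G/\mu_4$. So $\X$ is smooth, admissible and toroidal. It is not a horospherical stack, because the inertia group $N$ of the origin is not commutative.
\end{example}

We turn to the spherical case, where we also allow singularities. To each orbit $\Y$ of an admissible stack we attach a positive integer $d(\Y)$, its \emph{index} (Definition \ref{def:index}). If $\X$ is smooth, this is the index of $M$ in the weight lattice of the normal bundle of $\Y$.

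\begin{theorem}\label{thm:main}
For an admissible abstract spherical $G$-stack $\X$, the following are equivalent.
\begin{enumerate}
\item Every orbit of $\X$ has index one.
\item $\X$ is locally diagonalizable.
\item $\X$ is covered by $G$-stable open substacks which are spherical $G$-stacks.
\end{enumerate}
If $\X$ is smooth, they hold if and only if $\X$ is a spherical $G$-stack, and then $\X\cong[X/K]$ with $X$ smooth and quasi-affine.
\end{theorem}

Smoothness is needed in the last assertion, already for toric stacks \cite{GM15}. The next result says when the criterion is automatic. Colors of type $2a$ are recalled in Section \ref{sec:codim}; horospherical spaces have none.

\begin{theorem}\label{thm:auto}
The conditions of Theorem \ref{thm:main} hold in each of the following cases.
\begin{enumerate}
\item[(a)] $B\cap H$ is connected, that is, $M$ is saturated in the character group of $B$.
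\item[(b)] $\X$ is separated.
\item[(c)] $G/H$ has no color of type $2a$, and a big open substack of $\X$ is locally diagonalizable.
\end{enumerate}
Conversely, if $B\cap H$ is disconnected, then $G/H$ is the open orbit of a smooth admissible Deligne--Mumford stack which is not a spherical $G$-stack.
\end{theorem}

Case (a) with $G$ a torus and $H$ trivial is \cite[Theorem 5.2]{GS15}, and case (b) extends the results of \cite{Iwa09,FMN10} on toric orbifolds. The condition on colors in (c) cannot be dropped (Example \ref{ex:O2}). Our last result requires no condition on the indices.

\begin{theorem}\label{thm:quot}
Every smooth admissible abstract spherical $G$-stack is isomorphic to $[Y/\mathrm{GL}_n]$ for some algebraic space $Y$ and some $n$.
\end{theorem}

As in \cite{GS15,JLT19}, we use the slice theorem of Alper--Hall--Rydh \cite{AHR20} and a Cox construction. The new point is to apply the slice theorem to $[\X/P]$, for a parabolic subgroup $P$ adapted to a given orbit. The local structure theorem of Brion--Luna--Vust \cite{BLV86} provides a point of the orbit whose automorphism group in $[\X/P]$ is reductive. We obtain a canonical $P$-equivariant \'etale chart, and the index is its degree. This replaces the toroidification and the reduction to toric stacks used in \cite{JLT19}.

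Section \ref{sec:actions} collects facts on group actions, and Section \ref{sec:charts} constructs the charts. Theorem \ref{thm:main} is proved in Section \ref{sec:describing}. The positive parts of Theorems \ref{thm:horo} and \ref{thm:auto}, and Corollary \ref{cor:conj}, are proved in Section \ref{sec:criteria}. Section \ref{sec:general} contains the counterexamples and the proof of Theorem \ref{thm:quot}.

\begin{remark}
Theorem 1.2 of \cite{JLT19} asserts that all smooth toroidal admissible stacks are horospherical stacks, and Proposition 3.19 there asserts that the inertia groups are diagonalizable. By Example \ref{ex:N}, both need an additional hypothesis, such as the connectedness of $H$. Their proofs use that a group acting trivially on a dense open substack acts trivially (see the proof of \cite[Lemma 4.2]{JLT19}), and this can fail for non-separated stacks. Theorem \ref{thm:horo} also gives a negative answer to the question, raised in \cite[Remark 3.3]{JLT19}, whether the action of $\T$ always extends. Our proofs do not depend on the results of that paper.
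\end{remark}

\noindent\textbf{Conventions.}
Stacks are algebraic and of finite type over $k$, and points are $k$-points unless called generic. Varieties are integral and separated. Reductive groups other than $G$ and $\tG$ may be disconnected. We write $S^0$ for the identity component of a group $S$, and $\Ch(S)$ for its character group. References to \cite{JLT19} follow the numbering of the arXiv version.

\section{Group actions on algebraic stacks}\label{sec:actions}

\subsection{Orbits and slices}
We use group actions on stacks as in \cite{Rom05}. For a point $x$ of a $G$-stack $\X$, let $I_x$ be its inertia group and let $G_x=\{g\in G: gx\cong x\}$. For a subgroup $Q\subseteq G$ there is an exact sequence
\[1\to I_x\to\Aut_{[\X/Q]}(x)\to Q\cap G_x\to1,\]
and $[\X/Q]$ has affine diagonal if $\X$ does. The \emph{orbit} of $x$ is the preimage in $\X$ of the residual gerbe of $[\X/G]$ at $x$. It is a smooth locally closed substack and a gerbe over $G/G_x$.

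We use the following standard facts freely.
\begin{itemize}
\item A representable \'etale morphism induces inclusions of finite index on inertia groups \cite[Proposition 3.2]{GS15}. If it is separated and of degree one between integral stacks, it is an open immersion.
\item A cohomologically affine algebraic space is an affine scheme \cite[Proposition 3.3]{Alp13}. Hence, if $K$ is reductive and $\X$ has affine diagonal, every representable morphism $[\Spec A/K]\to\X$ is affine.
\item The complement of a dense affine open immersion is empty or of pure codimension one.
\item Coherent sheaves extend from open substacks \cite[Corollaire 15.5]{LMB00}, and reflexive sheaves of rank one on a smooth stack are invertible.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{AHR20}}]\label{thm:AHR}
Let $x$ be a point with reductive inertia group $S$ of a stack $\X$ with affine diagonal. There are an affine $S$-scheme $Z$, a fixed point $z\in Z$, and an affine \'etale morphism $([Z/S],z)\to(\X,x)$ under which the preimage of the residual gerbe at $x$ is $[\{z\}/S]$ and maps isomorphically onto it.
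\end{theorem}

For a normal $G$-variety $X$, let $P(X)\supseteq B$ be the stabilizer of a general $B$-orbit.

\begin{theorem}[Local structure theorem \cite{BLV86,Kno94}; see {\cite[Theorems 4.7 and 15.17]{Tim11}}]\label{thm:LST}
Let $X$ be a normal $G$-variety.
\begin{enumerate}
\item For general $x\in X$, the group $P=P(X)$ has a Levi subgroup $L$ with $[L,L]\subseteq P_x\subseteq L$.
\item Let $X$ be spherical, let $O$ be an orbit, and let $L$ be a Levi subgroup of $P=P(O)$. There is a $P$-stable affine open subset of $X$ of the form $P\times^LZ$, with $Z$ an affine spherical $L$-variety, whose only closed $P$-orbit is the open $B$-orbit of $O$.
\end{enumerate}
\end{theorem}

\subsection{Local stacks}
We call a stack \emph{local} if it has the form $[Z/S]$, where $S$ is reductive and $Z$ is a normal affine $S$-variety with $k[Z]^S=k$. It then has a unique closed point, and every point specializes to it.

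\begin{lemma}\label{lem:local}
Let $[Z/S]$ be local.
\begin{enumerate}
\item Let $\V\to[Z/S]$ be representable, separated and \'etale, with $\V$ connected. If its image contains the closed point, then it is finite, and exactly one point of $\V$ lies over the closed point.
\item Let $V\to Z$ be smooth, affine and $S$-equivariant. Through each $S$-fixed point of $V$ there passes an $S$-equivariant section.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\V=[V/S]$ and let $\overline V$ be the normalization of $Z$ in $V$. It is finite over $Z$ and, by Zariski's main theorem, contains $V$ as a dense open subset. The algebra $k[\overline V]^S$ is reduced and finite over $k$, and it has no nontrivial idempotent since $\V$ is connected. So it equals $k$, and $\overline V$ has a unique closed orbit. The preimage of the closed orbit of $Z$ is a finite union of closed orbits, so it is this orbit. As it meets $V$, the closed $S$-stable set $\overline V\setminus V$ is empty.

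(2) Let $v$ be a fixed point, with image $z$. Choose an $S$-submodule of the maximal ideal of $v$ which maps isomorphically onto the cotangent space of the fiber at $v$. Its zero scheme is \'etale over $Z$ at $v$. Let $V'$ be the connected component of $v$ in the \'etale locus. By (1), $V'\to Z$ is finite \'etale with fiber $\{v\}$ over $z$, so it is an isomorphism.
\end{proof}

The next lemma is a variant of \cite[Proposition 3.16]{GS15}.

\begin{lemma}\label{lem:torus}
Let a reductive group $I$ act generically freely on an affine variety $Z$, with a fixed point $z$. If all stabilizers are reductive, then $I^0$ is a torus.
\end{lemma}

\begin{proof}
Suppose that $J=[I^0,I^0]$ is nontrivial. The fiber of $Z\to Z/\!\!/J$ through $z$ has dimension at least $\dim J>0$, and $\{z\}$ is its only closed $J$-orbit. Among its other orbits choose one, $Jv$, of minimal dimension, so that $\overline{Jv}=Jv\cup\{z\}$. The group $J_v$ is normal in $I_v$, hence reductive, so $Jv$ is affine. Its boundary therefore has codimension one, and $Jv$ is a curve. But a semisimple group cannot act transitively on an affine curve.
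\end{proof}

\section{Abstract spherical stacks}\label{sec:charts}

\subsection{Definitions and basic properties}
The terminology of the introduction differs slightly from that of \cite{JLT19}, so we compare the two.

\begin{remark}\label{rem:defs}
Let $\X=[X/K]$ be a spherical $G$-stack. The open orbit of $X$ is a $K$-torsor over $G/H$, so its stabilizer is the graph of a homomorphism $\widetilde H\to K$, where $\widetilde H\subseteq\tG$ is the preimage of $H$. Hence $X$ is horospherical if $G/H$ is, and $\X$ is then a horospherical $\tG$-stack in the sense of \cite[Definition 3.6]{JLT19}. Conversely, the stacks of that definition, like our spherical $G$-stacks, are locally diagonalizable by Sumihiro's theorem \cite[Corollary 2]{Sum74}. By Theorem \ref{thm:main} the two definitions agree for smooth stacks, up to replacing $G$ by $\tG$.

This replacement is also made in the proof of Theorem \ref{thm:JLT}, and it cannot be avoided. For $G=\mathrm{PGL}_2$ and $\X=[\A^2/\Gm]$, the origin of $[\X/G]=[\A^2/\mathrm{GL}_2]$ has automorphism group $\mathrm{GL}_2$, which does not embed in any $G\times K$.
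\end{remark}

The intersection of $H$ with the unipotent radical of $B$ is connected, since the characteristic is zero. So $\pi_0(B\cap H)$ is abelian and dual to the torsion subgroup of $\Ch(B)/M$. We define the weight lattice of any $B$-stack with a dense open substack $B/B'$ as the group of characters of $B$ trivial on $B'$.

\subsection{The chart of an orbit}
For the rest of this section $\X$ is an admissible abstract spherical $G$-stack. For the orbit $\Y$ of a point $y$ we put $P(\Y)=P(G/G_y)$.

\begin{proposition}\label{prop:chart}
The stack $\X$ has finitely many orbits, and each contains an open $B$-orbit. Let $y$ be a point in the open $B$-orbit of an orbit $\Y$. Put $P=P(\Y)$ and $S=\Aut_{[\X/P]}(y)$, and let $\phi\colon S\to P$ be the natural map, with kernel $I=I_y$. Then $S$ is reductive, and $[L,L]\subseteq\phi(S)\subseteq L$ for a Levi subgroup $L$ of $P$. There are a normal affine $S$-variety $Z$ with a fixed point $z$ and a $P$-equivariant morphism
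\[f\colon\W=[(P\times Z)/S]\longrightarrow\X,\qquad s\cdot(p,v)=(p\phi(s)^{-1},sv),\]
with $f(1,z)=y$ and the following properties.
\begin{enumerate}
\item The morphism $f$ is affine and \'etale, $[\W/P]$ is local, and $f^{-1}(By)$ is the closed $P$-orbit of $\W$ and maps isomorphically onto $By$. These properties determine $f$ up to isomorphism.
\item The group $I$ acts generically freely on $Z$, the group $I^0$ is a torus, and $Z$ is a spherical $S^0$-variety.
\item Over the open $B$-orbit of $G/H$, each of $\W$ and $\W^0:=[(P\times Z)/S^0]$ is a Galois cover $B/B'\to B/(B\cap H)$ with abelian Galois group.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with a general point $y$ of an arbitrary orbit $\Y$. Theorem \ref{thm:LST}(1), applied to $G/G_y$, gives $[L,L]\subseteq\phi(S)\subseteq L$. So $\phi(S)$ is reductive, and hence so is $S$. Theorem \ref{thm:AHR} gives an affine \'etale morphism $[Z/S]\to[\X/P]$. The scheme $Z$ is normal, and we replace it by its connected component through $z$. Let $f\colon\W\to\X$ be the base change to $\X$.

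As a $P$-torsor over $[Z/S]$, the stack $\W$ is irreducible. The preimage of $B/(B\cap H)$ in $\W$ is thus an irreducible scheme with an equivariant \'etale map to $B/(B\cap H)$. So it is a single orbit $B/B'$, with $B'$ of finite index in $B\cap H$, and this cover is Galois and abelian. In particular $[Z/S]$ has a dense point, so it is local.

Let $V\to Z$ be the $S$-equivariant $P$-torsor defined by $\W$. After twisting the action of $S$ on $V$ by $\phi^{-1}$, there is a fixed point over $z$. Lemma \ref{lem:local}(2) gives an equivariant section, which identifies $\W$ with $[(P\times Z)/S]$. The argument of the previous paragraph applies to $\W^0$ as well, which proves (3).

The inertia group of $\W$ at $(1,v)$ is the stabilizer $I_v$. It has finite index in an inertia group of $\X$, so it is reductive, and it is trivial for general $v$. By Lemma \ref{lem:torus}, $I^0$ is a torus. Since $\phi(S^0)\supseteq[L,L]$, the group $S^0$ acts transitively on $B\backslash P$, and the stabilizer $B_S=S^0\cap\phi^{-1}(B)$ is a Borel subgroup of $S^0$. Therefore
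\begin{equation}\label{eq:BS}
[\W^0/B]\cong[Z/B_S].
\end{equation}
This stack has a dense point, so $Z$ is spherical. This proves (2).

It follows that the open neighborhood $f(\W)$ of $y$ has finitely many $B$-orbits. So $\Y$ has an open $B$-orbit, and $G\cdot f(\W)$ has finitely many $G$-orbits. By quasi-compactness, so does $\X$. The construction now applies to every point $y$ of the open $B$-orbit of $\Y$, and $Py=By$.

Only the uniqueness in (1) remains. Given two such morphisms, take the connected component of $[\W_1/P]\times_{[\X/P]}[\W_2/P]$ containing the point over $y$. By Lemma \ref{lem:local}(1), both projections are finite \'etale. They are isomorphisms over the closed points, so they are isomorphisms.
\end{proof}

\begin{definition}\label{def:index}
We call $f\colon\W=\W_\Y\to\X$ the \emph{chart} of $\Y$. Its degree $d(\Y)=[B\cap H:B']$ is the \emph{index} of $\Y$.
\end{definition}

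The index divides the order of $\pi_0(B\cap H)$, and it equals one exactly when the chart is an open immersion. By uniqueness, the chart does not change if we replace $G$ by $\tG$, or $\X$ by a $G$-stable open substack containing $\Y$.

\begin{lemma}\label{lem:normal}
Suppose that $\X$ is smooth along $\Y$. Then $Z$ is $S$-isomorphic to the normal space of $\Y$ at $y$, and $d(\Y)$ is the index of $M$ in the weight lattice of the normal bundle of $\Y$.
\end{lemma}

\begin{proof}
The variety $Z$ is smooth, has a fixed point, and has only constant invariants. So $Z\cong T_zZ$ by Luna's slice theorem \cite[III.1, Corollaire 2]{Lun73}. As $f$ is \'etale and an isomorphism over $By$, the normal bundle of $\Y$ restricted to $By$ is $[(P\times T_zZ)/S]\cong\W$. Its open $B$-orbit is $B/B'$, and its weight lattice contains $M$ with index $[B\cap H:B']$.
\end{proof}

The following lemma lets us compare the charts of different orbits.

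\begin{lemma}\label{lem:key}
Let $\Y$ and $\Y'$ be orbits of $\X$.
\begin{enumerate}
\item If the image of the chart of $\Y$ meets $\Y'$, then $P(\Y')\subseteq P(\Y)$.
\item Suppose that $d(\Y')=1$. Let $g\colon\V\to\X$ be affine, \'etale and $P(\Y')$-equivariant, with $\V$ irreducible and $g^{-1}(\Y')$ nonempty. Then $g$ is finite over $\W_{\Y'}$, and $g^{-1}(\Y')$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image $f(\W)$ is open and $B$-stable, so it contains a point $y'=f(p,v)$ of the open $B$-orbit of $\Y'$. The stabilizer of $(p,v)$ in $P=P(\Y)$ lies in $pLp^{-1}$ and has finite index in $P\cap G_{y'}$. So $G_{y'}$ meets the unipotent radical of $P$ trivially. On the other hand, $G_{y'}$ contains $[L',L']$ for a Levi subgroup $L'$ of $P(\Y')$. Hence no simple root of $L'$ is a root of the unipotent radical of $P$, which means that $P(\Y')\subseteq P$.

(2) Put $P'=P(\Y')$ and apply Lemma \ref{lem:local}(1) to $[g^{-1}(\W_{\Y'})/P']\to[\W_{\Y'}/P']$. This gives the finiteness, and shows that the preimage of the open $B$-orbit of $\Y'$ is a single $P'$-orbit. That preimage is dense in $g^{-1}(\Y')$ because $g$ is \'etale.
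\end{proof}

\section{Describing spherical stacks}\label{sec:describing}

In this section we prove Theorem \ref{thm:main}. As the indices are unaffected, we assume that $G=\tG$.

\subsection{The Cox construction}

\begin{lemma}\label{lem:pic}
If $\X$ is a smooth abstract spherical $G$-stack, then $\Pic(\X)$ is finitely generated and every line bundle on $\X$ admits a $G$-linearization.
\end{lemma}

\begin{proof}
Since $\Pic(G)=0$, the map $\Ch(H)\to\Pic(G/H)$ is surjective \cite[Proposition 3.2]{KKV89}. Each character of $H$ is a line bundle on an open substack of the smooth stack $[\X/G]$, so it extends to $[\X/G]$. The kernel of $\Pic(\X)\to\Pic(G/H)$ is generated by the finitely many prime divisors in $\X\setminus G/H$, and these are $G$-stable.
\end{proof}

\begin{proposition}\label{prop:cox}
Let $\X$ be an abstract spherical $G$-stack with affine diagonal. Assume that either
\begin{enumerate}
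\item[(i)] $\X$ is smooth and locally diagonalizable, or
\item[(ii)] $\X=G\cdot\U$ for an open substack $\U\cong[\Spec A/K_0]$ with $K_0$ diagonalizable.
\end{enumerate}
If $\Pic(\X)$ is generated by $n$ elements, then $\X\cong[X/\Gm^n]$ for a quasi-affine spherical $G\times\Gm^n$-variety $X$. Such an $n$ always exists.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:pic} to the smooth locus of $\X$, which is big. We find that $\Pic(\X)$ is finitely generated and that every reflexive sheaf of rank one on $\X$ is $G$-linearizable. In case (ii), such a sheaf is therefore invertible as soon as it is invertible on $\U$. So in both cases $\X$ is covered by open substacks $\U\cong[\Spec A/K_0]$ such that every line bundle on $\U$ extends to $\X$, and such that $\X\setminus\U$, which is empty or of pure codimension one, is a Cartier divisor. We may take $K_0$ to be a torus, by embedding it in a torus $K_1$ and replacing $\Spec A$ by $K_1\times^{K_0}\Spec A$.

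Choose $n$ linearized generators of $\Pic(\X)$, and let $X\to\X$ be the associated torsor under $K=\Gm^n$. Then $G\times K$ acts on $X$, and every line bundle on $\X$ becomes trivial on $X$. Let $X_\U$ be the preimage of $\U$. The $K_0$-torsor $\Spec A\to\U$ becomes trivial on $X_\U$, so
\[X_\U\times K_0\cong X_\U\times_\U\Spec A.\]
The right side is a $K$-torsor over $\Spec A$, hence affine. So $X_\U$ is an affine scheme. It is the non-vanishing locus of a regular function on $X$, because the line bundle of $\X\setminus\U$ is trivial on $X$. These open sets cover $X$, so $X$ is quasi-affine. Finally, $X$ is normal and irreducible, and $B\times K$ is transitive on the preimage of the open $B$-orbit.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $\X$ be admissible. If an orbit $\Y$ meets a locally diagonalizable open substack, then $d(\Y)=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:cox}(ii), after shrinking $\X$ we may assume that $\X=[X/K]$ is a spherical $G$-stack. Write $\Y=[O/K]$, so that $P(O)=P(\Y)\times K$. Let $X_0\subseteq X$ be the affine open subset given by Theorem \ref{thm:LST}(2). Then $[X_0/P(O)]$ is local, and the open immersion $[X_0/K]\to\X$ has the properties in Proposition \ref{prop:chart}(1). So it is the chart of $\Y$.
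\end{proof}

\subsection{Inertia groups when all indices are one}

\begin{proposition}\label{prop:diag}
Let $\X$ be admissible, with all orbits of index one. Then the chart $\W$ of any orbit is the quotient of an affine scheme by a diagonalizable group.
\end{proposition}

\begin{proof}
We use the notation of Proposition \ref{prop:chart} and regard $\W$ as an open substack of $\X$.

\emph{Step 1: $S$ centralizes $I^0$.} For $v\in Z$, let $\omega(v)\subseteq\Ch(I^0)_{\mathbb Q}$ be the cone spanned by the weights of the $I^0$-eigenfunctions that do not vanish at $v$. It is the weight cone of $\overline{I^0v}$. Its dimension is $\dim I-\dim I_v$, it is a linear subspace exactly when $I^0v$ is closed, and $\omega(sv)=s\,\omega(v)$ for $s\in S$. Call $v$ \emph{minimal} if $I^0v$ is a curve with $z$ in its closure. Then $\omega(v)$ is a ray.

These rays span $\Ch(I^0)_{\mathbb Q}$. Indeed, let $\mu\subseteq I^0$ be a one-dimensional subtorus. It acts generically freely, so the fiber of $Z\to Z/\!\!/\mu$ through $z$ has positive dimension, and there is $v\ne z$ with $z\in\overline{\mu v}$. Then $\mu$ is not orthogonal to $\omega(v)$. The cone $\omega(v)$ is strictly convex since $\overline{I^0v}$ contains the fixed point $z$, and each of its edges is $\omega(v')$ for a minimal point $v'\in\overline{I^0v}$. So $\mu$ is not orthogonal to all the rays.

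An automorphism of a lattice which preserves a rational ray fixes it pointwise. So it suffices to show that $S$ preserves $\omega(v)$ when $v$ is minimal. Let $\Y'$ be the $G$-orbit of the point $x=(1,v)$ of $\W$, and let $P\times Z'$ be its preimage in $P\times Z$. Lemma \ref{lem:key}, applied to $\W^0\to\X$, shows that the preimage of $\Y'$ in $\W^0$ is irreducible. As $S^0$ is connected, $Z'$ is irreducible. Hence $\omega$ takes a constant value $\omega'$ on a dense open subset $Z''$ of $Z'$, and $\omega'\supseteq\omega(v)$. The cone $\omega'$ is $S$-stable because $Z'$ is. It is one-dimensional because the inertia groups along $\Y'$ all have the same dimension.

Suppose that $\omega'$ is a line. Then $Iv'$ is closed in $Z$ for $v'\in Z''$, so the image of $P\times Z''$ is a dense open subset of $\Y'$ whose points are closed in $\W$. For general $g\in G$, the point $gx$ lies in this subset and $gy$ lies in $\W$. But $x$ specializes to $y\ne x$, so $gx$ specializes to $gy\neq gx$. This is a contradiction. Hence $\omega(v)=\omega'$ is $S$-stable.

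\emph{Step 2: the structure of $S$.} Put $S'=[S^0,S^0]$, and let $C$ be the preimage under $\phi$ of the center of $L$. The map $S'\to[L,L]$ is surjective, and its kernel is finite since $I^0$ is a torus. As $[L,L]$ is simply connected, it is an isomorphism. Therefore $S=S'C$ and $[C,S']\subseteq I\cap S'=1$. Moreover $C^0$ is a torus and $S^0=S'C^0$.

The group $C$ acts on $C^0$ through a finite group. It acts trivially on $\phi(C^0)$ and, by Step 1, on $I^0$. So it acts trivially on $C^0$, and $C$ centralizes $S^0$. Since $k[Z]$ is a multiplicity-free $S^0$-module, $C$ acts by scalars on each simple summand. Hence $[C,C]$ acts trivially on $Z$. But $[C,C]$ lies in $I$, which acts faithfully. So $C$ is commutative and $K=S/S'$ is diagonalizable.

Finally, $S'$ acts freely on the affine variety $P\times Z$, because $\phi$ is injective on $S'$. The quotient $(P\times Z)/S'$ is affine, and $\W$ is its quotient by $K$.
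\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The $G$-translates of the charts cover $\X$, so (1) implies (2) by Proposition \ref{prop:diag}. The converse is Lemma \ref{lem:necessary}. Proposition \ref{prop:cox}(ii) shows that (2) implies (3), and the converse follows from Remark \ref{rem:defs}. The last assertion is Proposition \ref{prop:cox}(i).
\end{proof}

\section{Criteria for index one}\label{sec:criteria}

Case (a) of Theorem \ref{thm:auto} is immediate, since every index divides the order of $\pi_0(B\cap H)$. We now treat the other two cases.

\subsection{Separated stacks}

\begin{proposition}\label{prop:sep}
If $\X$ is admissible and separated, then all its orbits have index one.
\end{proposition}

\begin{proof}
The diagonal of $\X$ is finite, so $\X$ is Deligne--Mumford and has a separated coarse moduli space. Suppose first that $\Y$ has codimension one. Then $G/H\cup\Y$ is open and smooth. The coarse space is a scheme near its points of codimension one \cite[Tag 0ADD]{Stacks}. So the generic point of $\Y$ has a cohomologically affine open neighborhood $\U\subseteq G/H\cup\Y$. By Lemma \ref{lem:normal} and Proposition \ref{prop:chart}(2), all inertia groups of $\U$ act faithfully on the line bundle $\O_\U(\Y)$. The associated $\Gm$-torsor is a cohomologically affine algebraic space, hence an affine scheme. So $\U$ is locally diagonalizable, and $d(\Y)=1$ by Lemma \ref{lem:necessary}.

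Now let $\Y$ be any orbit other than $G/H$, and let $\X'\to\X$ be the normalized blow-up of $\overline\Y$. The stack $\X'$ is again admissible and separated, and it has an orbit $\Y'$ of codimension one which maps onto $\Y$. The open $B$-orbit of $\Y'$ maps onto that of $\Y$, so $P(\Y')\subseteq P(\Y)$. The morphism $\W_\Y\times_\X\X'\to\X'$ is affine and \'etale of degree $d(\Y)$, has irreducible source, and is an isomorphism over the open $B$-orbit of $\Y'$. By Lemma \ref{lem:key}(2) it is finite over $\W_{\Y'}$. Hence $d(\Y)=1$.
\end{proof}

\subsection{Reduction to codimension one}\label{sec:codim}
A \emph{color} is a $B$-stable prime divisor of $G/H$. For a simple root $\alpha$, let $P_\alpha\supset B$ be the corresponding minimal parabolic subgroup and put $Q_\alpha=P_\alpha\cap H$. The open subset $\Omega_\alpha=P_\alpha/Q_\alpha$ of $G/H$ satisfies
\[[\Omega_\alpha/B]\cong[\P^1/Q_\alpha],\qquad\P^1=B\backslash P_\alpha.\]
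The group $Q_\alpha$ has an open orbit in $\P^1$, whose complement has at most two points. A color which is not $P_\alpha$-stable meets $\Omega_\alpha$ and corresponds to a finite $Q_\alpha$-orbit. The color is \emph{of type $2a$} if, for some $\alpha$, this orbit has two points. If $H$ is horospherical, then $Q_\alpha$ contains a root subgroup of $-\alpha$, so this never happens.

\begin{proposition}\label{prop:codim}
Let $\X$ be admissible, and suppose that $G/H$ has no color of type $2a$. If all orbits of codimension one have index one, then all orbits do.
\end{proposition}

\begin{proof}
Let $f\colon\W\to\X$ be the chart of an orbit $\Y$. We claim that $f$ is finite over the generic point of each prime divisor $\D\subset\X$ which meets $f(\W)$. This is clear if $\D$ meets the open $B$-orbit. If $\D$ is $G$-stable, it is the closure of an orbit of codimension one, and the claim follows from Lemma \ref{lem:key}.

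It remains to treat the closure of a color. Choose $\alpha$ such that the color is not $P_\alpha$-stable. It then corresponds to a $Q_\alpha$-fixed point $\infty\in\P^1$. Write $[f^{-1}(\Omega_\alpha)/B]=[F/Q_\alpha]$, where $F$ is a curve, \'etale over $\P^1$, whose image contains $\infty$. As $\W$ is irreducible, $Q_\alpha$ permutes the components of $F$ transitively. Let $\overline F$ be the smooth completion of $F$. The cover $\overline F\to\P^1$ is \'etale outside $\infty$ and at most one other point, so each component of $\overline F$ has exactly one point over $\infty$. Therefore $Q_\alpha$ is transitive on the fiber of $\overline F$ over $\infty$. This fiber meets $F$, so it lies in $F$, and the claim follows.

By the claim, the affine \'etale projection $q\colon\W\times_\X\W\to\W$ is finite over a big open substack. Embed its source as a dense open substack of a normal stack finite over $\W$. This embedding is affine, so its complement is empty or of pure codimension one. The second case would give a divisor of $\W$ over which $q$ is not finite. So $q$ is finite. It has degree $d(\Y)$ generically and degree one over $(1,z)$, so $d(\Y)=1$.
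\end{proof}

Together with Lemma \ref{lem:necessary}, this proves case (c) of Theorem \ref{thm:auto}.

\subsection{Horospherical stacks}

\begin{proof}[Proof of Theorem \ref{thm:horo}, except for the last assertion]
Put $N=N_G(H)$, a parabolic subgroup. Then $H$ is the common kernel of $M\subseteq\Ch(N)$, and $\Ch(N)$ is saturated in the character group of a maximal torus. So $H$ is connected if and only if $M$ is saturated, that is, if and only if $B\cap H$ is connected. In that case (1) holds by Theorems \ref{thm:main} and \ref{thm:auto}(a).

In general, (1) and (3) are equivalent by Theorems \ref{thm:main} and \ref{thm:auto}(c). Assume (2). Then $[\X/\T]$ is an admissible abstract spherical $\tG$-stack with open orbit $G/N$, whose weight lattice is zero. So it is locally diagonalizable. Since $\X\to[\X/\T]$ is affine, $\X$ is locally diagonalizable too, which gives (3).

Assume (1), and write $\X=[X/K]$. By Remark \ref{rem:defs}, the open orbit of $X$ is $(\tG\times K)/H'$, where $H'$ is the graph of a homomorphism $\widetilde H\to K$. Let $\widetilde N\subseteq\tG$ be the preimage of $N$. The group $[\widetilde N,\widetilde N]$ is generated by unipotent elements, so it lies in $H'$, and the normalizer of $H'$ is $\widetilde N\times K$. The torus $\T'=(\widetilde N\times K)/H'$ acts on the horospherical variety $X$ by equivariant automorphisms \cite[Lemma 4.1]{AKP15}. It contains $K$, and $\T'/K=\T$. So $\tG\times\T$ acts on $[X/K]$, which gives (2).
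\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
A stack $\X$ as in Conjecture \ref{conj} satisfies condition (3) of Theorem \ref{thm:horo}, so it is locally diagonalizable. Proposition \ref{prop:cox}(i), with $n=0$, shows that $\X$ is a quasi-affine scheme.
\end{proof}

\section{The general case}\label{sec:general}

\subsection{Orbits of higher index}
The following proposition completes the proofs of Theorems \ref{thm:horo} and \ref{thm:auto}. Its construction is an equivariant form of Koll\'ar's bug-eyed covers \cite{Kol92}.

\begin{proposition}\label{prop:bug}
If $B\cap H$ is disconnected, there is a smooth admissible Deligne--Mumford $G$-stack consisting of $G/H$ and one other orbit, whose index is greater than one. It is toroidal if $H$ is horospherical.
\end{proposition}

\begin{proof}
The lattice $M$ is not saturated, so its rank $r$ is positive. Take a smooth complete toroidal embedding of $G/H$ and a closed orbit $G/Q$ in it, with $Q$ containing a Borel subgroup opposite to $B$. The group $Q$ acts diagonally on the normal space at the base point, through characters $m_1,\dots,m_r$ which form a basis of $M$ \cite[\S29]{Tim11}. As $\Ch(Q)$ is saturated in $\Ch(B)$, there are a prime $p$ and a character $\chi\in\Ch(Q)\setminus M$ with $\chi^p\in M$.

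Blow up $G/Q$, let $D$ be the open orbit of the exceptional divisor, and put $X=G/H\cup D$. Then $D=G/H_1$ with
\[H_1=\{q\in Q: m_1(q)=\dots=m_r(q)\},\]
and $H_1$ acts on the normal line by the common restriction $m$ of the $m_i$. We have $\chi^p=m^a$ on $H_1$ for some integer $a$. Also $\chi$ is nontrivial on $\ker m=\bigcap_i\ker m_i$, because $\chi\notin M$.

Let $\mathcal R$ be the $p$-th root stack of $X$ along $D$, with reduced boundary divisor $\D$. Then $[\D/G]$ is the classifying stack of
\[H_2=\{(h,t)\in H_1\times\Gm: m(h)=t^p\}.\]
The character $(h,t)\mapsto\chi(h)t^{-a}$ maps $H_2$ onto $\mu_p$. Its kernel defines a connected $G$-equivariant \'etale cover $\D'\to\D$ of degree $p$.

Let $\X$ be the stack whose sections over a scheme $T$ are morphisms $T\to\mathcal R$ together with a lift of $T\times_{\mathcal R}\D\to\D$ to $\D'$. Locally on a smooth atlas $U$ of $\mathcal R$, the cover $\D'$ splits, and $\X$ consists of $p$ copies of $U$ glued along the complement of the Cartier divisor $\D$. So $\X\to\mathcal R$ is representable and \'etale, with affine diagonal. Thus $\X$ is a smooth admissible Deligne--Mumford $G$-stack with orbits $G/H$ and $\D'$. If $H$ is horospherical, it maps to $G/N_G(H)$ because $X$ does.

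The normal bundle of $\D'$ is an irreducible equivariant \'etale cover of degree $p$ of the normal bundle of $\D$. By Lemma \ref{lem:normal}, $d(\D')=p\,d(\D)>1$.
\end{proof}

\begin{example}\label{ex:O2}
Let $G=\mathrm{GL}_2$ act by left multiplication on $\X=[\mathrm{Mat}_2/\mathrm O_2]$. The open orbit $\mathrm{GL}_2/\mathrm O_2$ has a color of type $2a$. The inertia group is $\mathrm O_2$ at the origin and has order at most two elsewhere. So $\X$ is smooth and admissible, and it is not a spherical stack. On the affine open set where a given row is non-isotropic, $\mathrm{SO}_2$ acts freely, so there $\X$ is the quotient of an affine scheme by $\mathbb Z/2$. The two such open sets form a big open substack. Hence Theorem \ref{thm:auto}(c) fails without the condition on colors.
\end{example}

\subsection{Proof of Theorem \ref{thm:quot}}
We need a vector bundle on whose fibers all inertia groups act faithfully; its frame bundle is then the required algebraic space \cite[Lemma 2.12]{EHKV01}. For a Deligne--Mumford stack the cotangent bundle will do (compare \cite[Theorem 2.18]{EHKV01}). In general we enlarge the sheaf of differentials by logarithmic forms in the sense of Saito \cite{Sai80}.

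Let $\X$ be a smooth stack. A \emph{triple} $(\D,\mathcal A,\theta)$ consists of a reduced divisor $\D$ with normalization $\nu\colon\widetilde\D\to\D$, a vector bundle $\mathcal A$ on $\X$, and an $\O_\X$-linear map $\theta\colon\mathcal A\to\nu_*\O_{\widetilde\D}$.

Let $U\to\X$ be a smooth morphism from a scheme, and let $g$ be a local equation of the preimage $D$ of $\D$. The partial derivatives of $g$ lie in the conductor of $\O_D$; this classical fact underlies \cite[(2.8)]{Sai80}. So $h\mapsto h\,dg/g$ defines a map $\nu_*\O_{\widetilde D}\to\Omega_U(D)/\Omega_U$, which does not depend on $g$. Put
\[E_U=\{(\eta,a)\in\Omega_U(D)\oplus\mathcal A_U:\ \eta\equiv\theta(a)\,dg/g\bmod\Omega_U\}.\]
This is an extension of $\mathcal A_U$ by $\Omega_U$, hence a vector bundle. Let $\rho\colon\Omega_U\to\Omega_{U/\X}$ be the natural map. Since $D$ is pulled back from $\X$, we have $\rho(dg)\in g\,\Omega_{U/\X}$. So $\rho(\eta)$ has no pole for $(\eta,a)\in E_U$, and we obtain a map $\rho_E\colon E_U\to\Omega_{U/\X}$.

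For a smooth morphism $j\colon U'\to U$ over $\X$, the inclusions $j^*E_U\subseteq E_{U'}$ and $j^*\Omega_{U/\X}\subseteq\Omega_{U'/\X}$ both have cokernel $\Omega_{U'/U}$. By the snake lemma, the kernel and cokernel of $\rho_E$ descend to coherent sheaves $\mathcal F$ and $\mathcal C$ on $\X$. If $\mathcal C=0$, then $\mathcal F$ is a vector bundle.

Triples can be added: take the union of the divisors and the direct sum of the bundles, and extend each $\theta$ by zero to the other components. The bundle $E_U$ of the sum contains that of each summand. So the sheaf $\mathcal C$ of the sum vanishes wherever that of one summand does.

From now on $\X$ is as in Theorem \ref{thm:quot}. Fix an orbit $\Y$, with the notation of Proposition \ref{prop:chart}. Take $U=P\times Z$ and $u=(1,z)$, and let $\mathfrak i\subseteq\mathfrak s$ be the Lie algebras of $I\subseteq S$. Then $\Omega_{U/\X}=\mathfrak s^*\otimes\O_U$, and the fiber of $\rho$ at $u$ is dual to the infinitesimal action
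\[\mathfrak s\to T_1P\oplus T_zZ,\qquad\xi\mapsto(-d\phi(\xi),0).\]
Hence
\begin{equation}\label{eq:rho}
\ker(\rho|_u)\supseteq T_z^*Z\qquad\text{and}\qquad\operatorname{coker}(\rho|_u)=\mathfrak i^*.
\end{equation}

\begin{lemma}\label{lem:triple}
There is a triple whose sheaf $\mathcal C$ vanishes at $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:normal}, $Z$ is a vector space. Let $g_1,\dots,g_m$ be equations of its $B_S$-stable prime divisors. Every $B_S$-eigenfunction is, up to a scalar, a monomial in the $g_i$. The torus $I^0$ is central in $S^0$ and acts faithfully on $Z$. So the weights $\chi_i$ of the $g_i$ under $I^0$ span $\mathfrak i^*$.

By \eqref{eq:BS}, $g_i$ defines a prime divisor $\D_i\subset\W^0$. Let $h_i$ be a local equation at $u$ of its preimage in $U$. On $\{1\}\times Z$ it is a unit times $g_i$, and the vector fields of $\mathfrak i$ are tangent to $\{1\}\times Z$ and vanish at $u$. So the image of $\rho(dh_i/h_i)|_u$ in $\mathfrak i^*$ is $\pm\chi_i$. By \eqref{eq:rho}, and since triples can be added, it suffices to find for each $i$ a triple such that $E_U$ has a local section $(dh_i/h_i,e)$ at $u$.

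Let $\pi\colon\X'\to\X$ be the normalization of $\X$ in $\W^0$. It is finite, and $\X'$ contains $\W^0$ as an open substack. By Proposition \ref{prop:chart}(3), $\pi$ is generically an abelian Galois cover. So $\mathcal A=\pi_*\O_{\X'}$ is a direct sum of eigensheaves, each reflexive of rank one. As $\X$ is smooth, $\mathcal A$ is a vector bundle.

Let $\D_i'$ be the closure of $\D_i$ in $\X'$, and put $\D=\pi(\D_i')$. Define $\theta$ as restriction to $\D_i'$ followed by the trace of $\D_i'\to\D$. It takes values in $\nu_*\O_{\widetilde\D}$, since traces of integral elements are integral.

The diagonal copy of $\W^0$ is open and closed in $\X'\times_\X\W^0$. Let $e$ be the corresponding idempotent, a section of $\mathcal A$ over $\W^0$. This copy meets $\D_i'\times_\X\W^0$ in $\D_i$, which maps identically onto the component $\D_i$ of $\D\times_\X\W^0$. So $\theta(e)$ equals $1$ on $\D_i$ and $0$ on the other components. Therefore $\theta(e)\,dg/g\equiv dh_i/h_i$ modulo $\Omega_U$, as required.
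\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quot}]
Every point of $\X$ lies in the open $B$-orbit of its $G$-orbit for a suitable Borel subgroup $B$. So Lemma \ref{lem:triple} and \eqref{eq:rho} apply at every point. By quasi-compactness, a finite sum of triples has $\mathcal C=0$. Its sheaf $\mathcal F$ is a vector bundle, with fiber $\ker(\rho_E|_u)$ at $y$. The group $S$ acts on $U$ over $\X$, and $I=I_y$ fixes $u$. Since $\Omega_U$ is an equivariant subbundle of $E_U$, the representation of $I$ on this fiber contains $T_z^*Z$ by \eqref{eq:rho}. It is faithful by Proposition \ref{prop:chart}(2) and Lemma \ref{lem:normal}. Hence the frame bundle $Y$ of $\mathcal F$ is an algebraic space, and $\X\cong[Y/\mathrm{GL}_n]$.
\end{proof}

\begin{thebibliography}{EHKV01}

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. (2) \textbf{191} (2020), 675--738.

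\bibitem[AKP15]{AKP15} K.~Altmann, V.~Kiritchenko and L.~Petersen, \emph{Merging divisorial with colored fans}, Michigan Math. J. \textbf{64} (2015), 3--38.

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[BLV86]{BLV86} M.~Brion, D.~Luna and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[EHKV01]{EHKV01} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001), 761--777.

\bibitem[FMN10]{FMN10} B.~Fantechi, E.~Mann and F.~Nironi, \emph{Smooth toric Deligne--Mumford stacks}, J. Reine Angew. Math. \textbf{648} (2010), 201--244.

\bibitem[GM15]{GM15} W.~D.~Gillam and S.~Molcho, \emph{A theory of stacky fans}, preprint, 2015.

\bibitem[GS15]{GS15} A.~Geraschenko and M.~Satriano, \emph{Toric stacks II: Intrinsic characterization of toric stacks}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1073--1094.

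\bibitem[Iwa09]{Iwa09} I.~Iwanari, \emph{The category of toric stacks}, Compos. Math. \textbf{145} (2009), 718--746.

\bibitem[JLT19]{JLT19} A.~Javanpeykar, K.~Langlois and R.~Terpereau, \emph{Horospherical stacks}, M\"unster J. Math. \textbf{12} (2019), 1--29; arXiv:1703.00488.

\bibitem[KKV89]{KKV89} F.~Knop, H.~Kraft and Th.~Vust, \emph{The Picard group of a $G$-variety}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 77--87.

\bibitem[Kno94]{Kno94} F.~Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[Kol92]{Kol92} J.~Koll\'ar, \emph{Cone theorems and bug-eyed covers}, J. Algebraic Geom. \textbf{1} (1992), 293--323.

\bibitem[LMB00]{LMB00} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Lun73]{Lun73} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

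\bibitem[Mon23]{Mon23} S.~Monahan, \emph{Horospherical stacks and stacky coloured fans}, arXiv:2305.01571.

\bibitem[Rom05]{Rom05} M.~Romagny, \emph{Group actions on stacks and applications}, Michigan Math. J. \textbf{53} (2005), 209--236.

\bibitem[Sai80]{Sai80} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 265--291.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Sum74]{Sum74} H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Tim11]{Tim11} D.~A.~Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.

\end{thebibliography}

\end{document}
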